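\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Keys}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\LCTC}{\cl{BQP}_{\ell\mathrm{CTC}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}

\title{Near-Purity for Quantum Computation\\ with Indefinite Causal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

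\begin{document}
\maketitle

\begin{abstract}
A process matrix connects quantum laboratories without a global causal
order. It is pure if it turns unitary local operations into a unitary
evolution. Ara\'ujo, Gu\'erin, and Baumeler defined the class $\LCTC$ of
problems solved by efficiently generated process matrices, and asked
whether purity would reduce its power.

We prove that purity up to exponentially small error does not reduce it.
Any generating circuit can be compiled, in time polynomial in its size
and in $\lambda$, into one that performs the same computation up to
error $2^{-\lambda}$, generates an exactly valid process, and is within
$2^{-\lambda}$ of a unitary for every choice of local unitaries.

These nearly pure processes decide all of $\cl{SPP}$ and, in Shmueli's
extension of the model, the polynomial hierarchy. This improves the
known containment of $\cl{NP}$, which uses impure processes. If validity
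too is required only up to exponentially small error, the class becomes
exactly $\cl{AWPP}$, with or without purity. The question for purity
with zero error remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The process matrices of Oreshkov, Costa, and Brukner~\cite{OCB} describe
laboratories that obey quantum mechanics but need not act in any definite
order. Their defining condition is \emph{validity}: whatever channels the
laboratories apply, the induced map from the global past to the global
future is a channel. Ara\'ujo, Feix, Navascu\'es, and Brukner~\cite{AFNB}
singled out the \emph{pure} processes, for which local unitaries always
induce a unitary. These are the processes in which no information is
lost.

Ara\'ujo, Gu\'erin, and Baumeler~\cite{AGB} made this formalism into a
model of computation. A polynomial-size circuit, the \emph{generator},
has some of its outputs fed back to its inputs, one through each
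laboratory. If the resulting process is valid, the computation may use
the channel obtained by closing the loops. This defines $\LCTC$. They
left open whether the class becomes smaller when the generator must be
unitary, that is, when the process must be pure. Shmueli~\cite{Shmueli}
recently sharpened the contrast. In his extension of the model, general
processes solve every problem in $\cl{NP}$, by means of a generator that
measures its feedback wires. For pure processes he obtains an algorithm
for unique sink orientations. So we ask: \emph{Does the computational
power of indefinite causal order depend on losing information?}

We show that an exponentially small loss suffices. Write $V$ for the
isometry implemented by a generator, including the environment $E$ that
it discards. Write $V[G]$ for the operator obtained by closing its loops
through local unitaries $G$, which may act on private ancillas. From any
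valid generator and any $\lambda$, our main theorem constructs a
generator $V$ such that
\[
 V[G]^\dagger V[G]=1,
 \qquad
 \min_{U\ \mathrm{unitary}}\bigl\lVert V[G]-U\otimes\ket0_E\bigr\rVert
 \leq2^{-\lambda}
 \qquad\text{for every }G,
\]
and such that $V[1]$ reproduces the original computation to within
$2^{-\lambda}$ (Theorem~\ref{thm:main}). The overhead is polynomial in
$\lambda$ and in the original size. Validity is exact, so the new
generator belongs to the original model, and $\LCTC$ is unchanged by the
added requirement (Corollary~\ref{cor:classes}).

The construction also gives new algorithms. Valid, nearly pure processes
decide $\cl{SPP}$, which contains graph isomorphism, and in Shmueli's
model they decide the polynomial hierarchy (Corollary~\ref{cor:PH}).
If validity is given the same tolerance as purity, the class can be
identified completely: it is $\cl{AWPP}$ (Theorem~\ref{thm:AWPP}).

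Our answer to the question of~\cite{AGB} holds for every inverse
exponential tolerance. We do not settle the case of tolerance zero.

\subsection{Related Work}

\noindent\emph{Computation without causal order.}
The bounds $\cl{BQP}\subseteq\LCTC\subseteq\cl{PP}$ are proved
in~\cite{AGB}. Baumeler and Wolf~\cite{BW} bound classical deterministic
processes by $\cl{UP}\cap\cl{coUP}$. The closest work is
Shmueli's~\cite{Shmueli}. His processes for $\cl{NP}$ are purifiable, and
they induce a unitary when all laboratories apply the identity, but
their generators are not unitary. We require the polynomial-size
generator itself to preserve unitarity, up to the stated error, under
all local unitaries.

\smallskip
\noindent\emph{Counting classes.}
Gap functions and $\cl{SPP}$ are studied by Fenner, Fortnow, and
Kurtz~\cite{FFK}. Fortnow and Rogers~\cite{FR} proved
$\cl{BQP}\subseteq\cl{AWPP}$, and our upper bound is their argument.
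The class $\cl{AWPP}$ has been characterized by restricted
postselection~\cite{MN} and by general operational theories~\cite{BBHL}.
Those characterizations do not involve quantum laboratories placed on
feedback wires.

\smallskip
\noindent\emph{Techniques.}
We use the calculus of block encodings~\cite{GSLW}, the implementation of
a truncated ordered exponential by sorting~\cite{KSB}, and state
preparation from conditional probabilities~\cite{GR}. The reversible
wiring of the laboratories follows~\cite{AGB}. The cancellation in
Proposition~\ref{prop:gram} is a discrete analogue of Veltman's
largest-time argument for unitarity~\cite{Veltman}. What makes it apply
here is a system of hidden samples of the laboratories, tested against
different thresholds.

\smallskip
\noindent\emph{Outline.}
Section~\ref{sec:informal} explains the construction informally, and
Section~\ref{sec:generators} fixes the model.
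Section~\ref{sec:ordered} builds a nearly unitary operator, which
Section~\ref{sec:completion} completes to an exact isometry and
implements. The main theorem is proved in Section~\ref{sec:main}. Its
consequences for complexity classes are in Section~\ref{sec:classes}.

\section{Near-purity, informally}
\label{sec:informal}

Closing $n$ loops sums $2^n$ blocks of the generator. An exponentially
small change in a generator can therefore change its closure by a
constant. Suppose that we have a nearly pure process which is
exponentially close to a trivial one, but whose closure produces a sign
$-1$. Controlling this process on a projection $b$ gives the reflection
$1-2b$. To implement the control we need access to $b$ only with
exponentially small amplitude. The closure of an arbitrary generator is
available with such an amplitude, by postselected teleportation. The task
is thus to build one process with these properties.

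Its external register holds a \emph{key}. The key specifies a bit to send
to each laboratory, and it selects $N$ disjoint samples of laboratories,
called blocks. A block \emph{passes} if few of its laboratories return a
bit different from the one sent. For each of the $2^N$ sets $S$ of
blocks, we apply the phase $\pi2^{-N}$ provided that the blocks in $S$
pass and the rest of the key is in uniform superposition.

If the laboratories do nothing, all blocks pass, and on the uniform key
the phases add up to $\pi$. Inside the generator, however, the returned
bits are inputs. Against fixed returned bits, a block whose key bits are
uniform almost never passes. The $2^N$ phases then act on almost
orthogonal subspaces, and their total effect has norm $O(2^{-N})$.

The difficulty is unitarity. The phase for $S$ reads the replies from
the blocks in $S$ and changes the bits sent to the others, so
incomparable sets call for opposite causal orders. We give the blocks
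increasing thresholds. The laboratories are not told their blocks, so
all freshly sampled blocks show about the same fraction of mismatches.
Among those blocks, if one passes then every later one passes. With the
phases in lexicographic order, this relation cancels every term that
violates unitarity. The relation fails only on rare sampling events, and
we compensate for those by an explicit sum of squares.

\section{Generators and Normal Expressions}
\label{sec:generators}

Circuits consist of one- and two-qubit gates whose entries are computable
to $k$ bits in time polynomial in $k$ and in the length of the
description. We do not restrict to a finite gate set; statements of exact
validity refer to these gates. Norms are operator norms, identity tensor
factors are suppressed, and $\Real A:=(A+A^\dagger)/2$.

\subsection{Validity and purity}

\begin{definition}[Generators]
\label{def:generator}
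A \emph{generator} is a unitary circuit on registers $R,Q,E$, where
$R=R_1\otimes\cdots\otimes R_n$ has one qubit per laboratory and $E$
starts in $\ket0$. We identify it with the isometry
$V:R\otimes Q\to R\otimes Q\otimes E$. A \emph{local operation} is a
product $G=\bigotimes_cG_c$ of unitaries on $R_c\otimes A_c$, with
arbitrary finite-dimensional ancillas $A_c$. Put $A=\bigotimes_cA_c$ and
\[
 V[G]:=\sum_{o\in\{0,1\}^n}\bra o_R\,GV\,\ket o_R:
 Q\otimes A\longrightarrow Q\otimes A\otimes E.
\]
The generator is \emph{valid} if $V[G]$ is an isometry for every $G$.
It is \emph{$\varepsilon$-pure} if for every $G$ there is a unitary $U_G$
on $Q\otimes A$ with $\norm{V[G]-U_G\otimes\ket0_E}\leq\varepsilon$.
\end{definition}

The map induced by $G$ is $\rho\mapsto\Tr_E(V[G]\rho V[G]^\dagger)$.
Every local channel arises from a local unitary by initializing and
discarding parts of its ancilla. Hence validity says that all local
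channels induce a channel, as in~\cite{AGB,Shmueli}. The channel induced
by $G=1$ is the \emph{generated channel}. Taking each $G_c$ to be a swap
shows that an $\varepsilon$-pure generator is itself within $\varepsilon$
of a unitary that leaves $E$ untouched. Thus $\varepsilon=0$ is purity
in the usual sense.

\subsection{Block encodings}

\begin{definition}[Cost]
An operator $B$, possibly rectangular and possibly depending on the basis
values of control registers, has \emph{cost} $\alpha$ if a
polynomial-size circuit $Y$ satisfies $\bra0Y\ket0=B/\alpha$. Here
$\ket0$ initializes the qubits outside the input of $B$, and $\bra0$
tests the qubits outside its output. The tested qubits are the
\emph{flags}.
\end{definition}

We use the following standard rules~\cite{GSLW}. A cost bounds the norm,
any larger number is also a cost, and $B^\dagger$ has the same costs as
$B$. Costs multiply under composition. If $B_i$ has cost $\alpha_i$, then
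$\sum_ia_iB_i$ has cost $\sum_i|a_i|\alpha_i$, and the column
$\sum_i\ket i\otimes B_i$ has cost $(\sum_i\alpha_i^2)^{1/2}$.

The last two rules require circuits that are uniform in $i$ and an
efficiently preparable index state. In each use below, the index
distribution is a mixture of polynomially many uniform distributions on
product sets, so this state can be prepared exactly. All our circuits can
be constructed in polynomial time.

\subsection{Keys and local families}

A \emph{key} is a pair $\kappa=(\sigma,u)$, where $\sigma:[n]\to[n]$ is a
bijection from \emph{positions} to laboratories and $u\in\{0,1\}^n$ is
indexed by laboratories. Write $\Keys$ for the set of keys and $\ket+$
for the uniform unit vector in $\CC[\Keys]$.

\begin{definition}[Local families and normal expressions]
A \emph{local family} $M$ gives, for each laboratory $c$ and bit $a$, a
projective measurement $(M^a_{c,0},M^a_{c,1})$ on a finite-dimensional
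space $H_c$. Put $M^u_o:=\bigotimes_cM^{u_c}_{c,o_c}$. For
$f:\Keys\times\{0,1\}^n\to\CC$, define
\[
 f^M:=\sum_{\kappa=(\sigma,u)}\sum_o f(\kappa,o)\,\proj\kappa\otimes M^u_o.
\]
An \emph{event} is such a function with values in $\{0,1\}$. A
\emph{normal expression} is a finite sum $F=\sum_if_iB_i$, where the
$B_i:Q_0\otimes\CC[\Keys]\to Q_0\otimes\CC[\Keys]\otimes\Lambda$ are
linear maps, for some registers $Q_0$ and $\Lambda$. Its value at $M$ is
$F^M:=\sum_if_i^MB_i$.
\end{definition}

The map $f\mapsto f^M$ is a unital $*$-homomorphism. Each string $o$
defines a constant family, with $H_c=\CC$ and outcome $o$ for every $u$.
We write $F^o$ for the value at this family. Since the functions in a
normal expression stand on the left,
\begin{equation}
 \label{eq:rows}
 F^M=\sum_{\kappa=(\sigma,u)}\sum_o\proj\kappa F^o\otimes M^u_o.
\end{equation}

Let $P$ be a copy of $R$, and let $X^u$ be the product of bit flips
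specified by $u$. Regard a local operation $G$ as acting on $P\otimes A$.
It defines a local family and a unitary by
\[
 M(G)^u_o:=X^uG^\dagger\proj o\,GX^u,
 \qquad
 \widehat G:=\sum_{\kappa=(\sigma,u)}\proj\kappa\otimes GX^u.
\]

\begin{lemma}[Wiring]
\label{lem:wiring}
Let $F$ be a normal expression such that $F^o$, controlled on $o$, has
cost $\alpha$. There is a polynomial-size generator with
$Q=Q_0\otimes\CC[\Keys]\otimes P$, whose environment consists of
$\Lambda$ and the flags, such that
\[
 V[G]=\alpha^{-1}\widehat G\,F^{M(G)}\otimes\ket0_{\mathrm{flags}}+Z_G.
\]
The range of $Z_G$ is orthogonal to $\ket0_{\mathrm{flags}}$, and
\[
 Z_G^\dagger Z_G
 =\sum_o\bigl(1-\alpha^{-2}(F^o)^\dagger F^o\bigr)
  \otimes G^\dagger\proj o\,G.
\]
\end{lemma}

\begin{proof}
Apply the circuit $Y_o$ for $F^o$, controlled on the value $o$ of $R$.
Swap $R$ and $P$. If the flags are all zero, add the string $u$ of the
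current key to $R$. Let $\Pi$ project onto zero flags. Closing the loops
gives
\[
 V[G]=\sum_{\kappa,o}\proj\kappa\,\Pi Y_o\ket0\otimes\proj o\,GX^u
 +\sum_o(1-\Pi)Y_o\ket0\otimes\proj o\,G.
\]
Since $\proj o\,GX^u=GX^uM(G)^u_o$, Equation~\eqref{eq:rows} identifies
the first sum. The second is $Z_G$, and its Gram operator is as stated
because $Y_o\ket0$ is an isometry.
\end{proof}

Keys are stored in qubits. All circuits below preserve the set of
strings that encode keys. On the remaining strings the generator only
swaps $R$ and $P$. Its closure there is $G$, so this direct summand is
valid and pure, and we omit it.

\section{The Ordered Exponential}
\label{sec:ordered}

Fix $N\geq5$ and put
\[
 m:=1024N^3,\qquad n:=16N^2m,\qquad r:=8N,\qquad
 \delta:=2^{-8N},\qquad\theta:=\pi2^{-N}.
\]
In this section and the next, $Q_0=\CC$. Identities involving functions
are asserted at every local family, and we drop the superscript $M$.
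Constants in $O(\cdot)$ are absolute.

\subsection{Blocks and tests}

Fix disjoint sets of positions $I_1,\ldots,I_N$, each of size $m$, and
write $I_S:=\bigcup_{j\in S}I_j$ for $S\subseteq[N]$. For
$z\in\{0,1\}^n$, let $\rho_z(C)$ be the fraction of ones of $z$ in $C$.
Say that $C$ \emph{deviates} for $z$ if
$|\rho_z(C)-\rho_z([n])|>1/(8N)$.

\begin{definition}[Passing and deviating]
Given $\kappa=(\sigma,u)$ and $o$, let $z:=o\oplus u$. The event $K_j$
holds if $\rho_z(\sigma(I_j))\leq j/(4N)$. The event $\Delta_j$ holds if
$\sigma(I_j)$ deviates for $z$. Put $K_S:=\prod_{j\in S}K_j$.
\end{definition}

If $j<j'$, $K_j$ holds, and $K_{j'}$ fails, then the two fractions differ
by more than $1/(4N)$. Hence
\begin{equation}
 \label{eq:monotone}
 K_j(1-K_{j'})\leq\Delta_j+\Delta_{j'}\qquad(j<j').
\end{equation}

\begin{lemma}[Sampling]
\label{lem:sampling}
For every $z$ and every $\Omega\subseteq[n]$ with $|\Omega|\geq n-Nm$, a
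uniformly random $m$-subset of $\Omega$ deviates with probability at most
$\delta$.
\end{lemma}

\begin{proof}
We have $|\rho_z(\Omega)-\rho_z([n])|\leq Nm/n=1/(16N)$. The mean of $m$
bits sampled with or without replacement differs from its expectation by
at least $t$ with probability at most $2e^{-2mt^2}$~\cite{Hoeffding}.
For $t=1/(16N)$ this is $2e^{-8N}\leq\delta$.
\end{proof}

\subsection{Resampling}

Two keys $(\sigma,u)$ and $(\sigma',u')$ \emph{agree on $S$} if
$\sigma=\sigma'$ on $I_S$ and $u=u'$ on $\sigma(I_S)$. Let $J_S$ send
each basis key to the average of the keys that agree with it on $S$.
This is an orthogonal projection, and it fixes $\ket+$. Moreover,
\begin{equation}
 \label{eq:commute}
 K_jJ_S=J_SK_j\qquad(j\in S).
\end{equation}
Indeed, $M^u_o$ is a tensor product, so summing over the outcomes outside
$\sigma(I_j)$ removes all dependence on the bits of $u$ there. The
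diagonal block of $K_j^M$ is therefore the same at keys that agree on
$S$.

A \emph{word} is a list $w=(S_1,\ldots,S_d)$ of subsets of $[N]$, its
\emph{letters}. Put $J_w:=J_{S_1}\cdots J_{S_d}$. A \emph{sample} for $w$
is a tuple $h=(\varphi_1,\ldots,\varphi_d,y)$ of independent uniform
choices, where $\varphi_i$ is a permutation of the positions fixing
$I_{S_i}$ pointwise, and $y\in\{0,1\}^n$ vanishes on
$I_{S_1\cap\cdots\cap S_d}$. It determines a permutation of the keys,
\[
 \Gamma_h\ket{\sigma,u}
 :=\ket{\sigma\varphi_d\cdots\varphi_1,\ u\oplus(y\circ\sigma^{-1})}.
\]
For the empty word, $J_w=\Gamma_h=1$.

\begin{lemma}[Resampled blocks]
\label{lem:resample}
We have $J_w=\EE_h\Gamma_h$. If some letter of $w$ omits $j$, there are
functions $\overline\Delta_h$ with $0\leq\overline\Delta_h\leq\delta$ and
\[
 \EE_h\,\Gamma_h^\dagger(\Delta_j-\overline\Delta_h)\Gamma_h=0.
\]
\end{lemma}

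\begin{proof}
The factor $J_{S_i}$ composes $\sigma$ with $\varphi_i$ and draws fresh
bits for the laboratories at positions outside $I_{S_i}$. A laboratory
that never receives a fresh bit never moves. Such laboratories are
therefore exactly those in $\sigma(I_{S_1\cap\cdots\cap S_d})$, whatever
the permutations are. This proves the first claim.

Let $i$ be least with $j\notin S_i$. For a key $(\sigma',u')$, put
\[
 \Omega_h(\sigma'):=
 \sigma'(\varphi_{i-1}\cdots\varphi_1)^{-1}([n]\setminus I_{S_i}).
\]
Let $\overline\Delta_h((\sigma',u'),o)$ be the probability that a uniform
$m$-subset of $\Omega_h(\sigma')$ deviates for $o\oplus u'$. It is at
most $\delta$ by Lemma~\ref{lem:sampling}.

Now let $(\sigma',u')$ be the image of a fixed key $(\sigma,u)$ under
$\Gamma_h$. Condition on every entry of $h$ except $\varphi_i$. Then $u'$
is fixed, and so is
$\Omega_h(\sigma')=\sigma\varphi_d\cdots\varphi_{i+1}([n]\setminus I_{S_i})$.
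The permutations $\varphi_1,\ldots,\varphi_{i-1}$ fix $I_j$, so
$\sigma'(I_j)=\sigma\varphi_d\cdots\varphi_i(I_j)$ is a uniform
$m$-subset of this set. Thus, for every $o$, the coefficient of
$\proj{\sigma,u}\otimes M^{u'}_o$ in
$\Gamma_h^\dagger(\Delta_j-\overline\Delta_h)\Gamma_h$ has conditional
mean zero.
\end{proof}

\subsection{The Gram identity}

Order the letters lexicographically: $S\succ S'$ if the least element of
their symmetric difference lies in $S$. A word is \emph{sorted} if
$S_1\succeq\cdots\succeq S_d$. If the letter $S$ occurs $e_S$ times in
$w$, put $c_w:=\prod_S(\ii\theta)^{e_S}/e_S!$. By the multinomial
theorem, the sorted words of length $d$ satisfy
\begin{equation}
 \label{eq:coefficients}
 \sum_{|w|=d}c_w=\frac{(\ii\pi)^d}{d!},
 \qquad
 \sum_{|w|=d}|c_w|=\frac{\pi^d}{d!}.
\end{equation}

\begin{definition}[The ordered exponential]
Writing $\bigcup w$ for the union of the letters of $w$, define the normal
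expression
\[
 T:=\sum_{w\ \mathrm{sorted},\ |w|\leq r}c_w\,K_{\bigcup w}\,J_w.
\]
\end{definition}

Since $d!\geq(d/e)^d$ and $r\geq40>4\pi e$, the truncation error obeys
\begin{equation}
 \label{eq:tail}
 \sum_{d>r}\frac{(2\pi)^d}{d!}\leq\sum_{d>r}2^{-d}=\delta.
\end{equation}

A \emph{term} $\tau$ consists of two words $w,w'$, a weight $a_\tau\geq0$,
a phase $\omega$, a number $\delta_\tau\in\{\delta,1\}$, events
$D\leq\Delta$, and functions $\overline\Delta_h$ indexed by the samples
for $w$, such that
\begin{equation}
 \label{eq:term}
 0\leq\overline\Delta_h\leq\delta_\tau,
 \qquad
 \EE_h\,\Gamma_h^\dagger(\Delta-\overline\Delta_h)\Gamma_h=0.
\end{equation}

\begin{proposition}[Gram identity]
\label{prop:gram}
There is a finite list of terms, independent of the local family, with
\[
 T^\dagger T=1-\sum_\tau a_\tau\Real\bigl(\omega\,J_w^\dagger DJ_{w'}\bigr),
 \qquad
 \zeta:=\sum_\tau a_\tau\delta_\tau^{1/2}\leq(Ne^{2\pi}+1)2^{-4N}.
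\]
Moreover, $\norm{T^\dagger T-1}\leq\zeta$.
\end{proposition}

\begin{proof}
Expand $T^\dagger T$ over pairs of sorted words. The pair of empty words
contributes $1$. Any other pair $(w,w')$ contributes
$\bar c_wc_{w'}J_w^\dagger K_UJ_{w'}$, where $U$ is the union of all its
letters. Let $B$ be their intersection. Call the pair \emph{short} if
$|w|+|w'|\leq r$, and \emph{long} otherwise.

For a short pair, put $B^+:=B\cup\{\ell\}$ with
$\ell:=\min(U\setminus B)$, or $B^+:=B$ if $U=B$. We claim that
\begin{equation}
 \label{eq:cancel}
 \sum_{(w,w')\ \mathrm{short}}
 \bar c_wc_{w'}\,J_w^\dagger K_{B^+}J_{w'}=0.
\end{equation}
Let $S$ be the largest letter of the pair. If $U\neq B$, all letters agree
below $\ell$ and some letter contains $\ell$, so $\ell\in S$. In either
case $B^+\subseteq S$. Write $w=S^kv$ and $w'=S^{e-k}v'$, where $e\geq1$
and all letters of $v,v'$ are smaller than $S$. Group the pairs by
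$(S,e,v,v')$, letting $k$ run from $0$ to $e$. All pairs in a group are
short and have the same $B^+$. By~\eqref{eq:commute}, they also have the
same operator $J_w^\dagger K_{B^+}J_{w'}$. Their coefficients sum to
\[
 \bar c_vc_{v'}\sum_{k=0}^e
 \frac{(-\ii\theta)^k(\ii\theta)^{e-k}}{k!\,(e-k)!}=0,
\]
which proves~\eqref{eq:cancel}.

We may therefore replace $K_U$ by $-(K_{B^+}-K_U)$ in every short pair.
The difference $K_{B^+}-K_U$ is an event. When it holds, $K_\ell$ holds
and $K_{\ell'}$ fails for some $\ell'>\ell$ in $U\setminus B$.
By~\eqref{eq:monotone}, $\Delta_j$ then holds for some
$j\in U\setminus B$. Splitting according to the least such $j$ gives
\[
 K_{B^+}-K_U=\sum_{j=1}^ND_j,
 \qquad D_j\leq\Delta_j,
 \qquad D_j=0\ \text{ for }j\notin U\setminus B.
\]

As $T^\dagger T$ is Hermitian, we may take the real part of every summand.
Each short pair gives $N$ terms, with $a_\tau=|c_wc_{w'}|$,
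$\delta_\tau=\delta$, and $D=D_j$. If $j\in U\setminus B$, some letter of
$w$ or $w'$ omits $j$. Exchanging the words and conjugating the phase
leaves the real part unchanged, so we may assume that it is a letter of
$w$. Lemma~\ref{lem:resample} then gives~\eqref{eq:term} with
$\Delta=\Delta_j$. For the other $j$, take $\Delta=\overline\Delta_h=0$.
Each long pair gives one term, with $a_\tau=|c_wc_{w'}|$, $D=K_U$, and
$\delta_\tau=\Delta=\overline\Delta_h=1$. Signs are absorbed in $\omega$.
Equations~\eqref{eq:coefficients} and~\eqref{eq:tail} give
$\zeta\leq Ne^{2\pi}\delta^{1/2}+\delta$.

Finally, convexity of the squared norm and~\eqref{eq:term} give
\[
 J_w^\dagger DJ_w
 \leq\EE_h\Gamma_h^\dagger D\Gamma_h
 \leq\EE_h\Gamma_h^\dagger\Delta\Gamma_h
 =\EE_h\Gamma_h^\dagger\overline\Delta_h\Gamma_h
 \leq\delta_\tau.
\]
Hence $\norm{J_w^\dagger DJ_{w'}}\leq\delta_\tau^{1/2}$, which proves the
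last claim.
\end{proof}

\section{Exact Normalization and Circuits}
\label{sec:completion}

The operator $T$ is only nearly unitary. We add branches of small norm
that cancel its normalization error exactly, for all local families at
once. We then show that the result differs from the identity by an
operator of exponentially small cost.

\subsection{The isometric completion}

For a term $\tau$, put $t:=\delta_\tau^{-1/4}$. For independent samples
$h,h'$ for its words $w,w'$, define the normal expressions
\[
 \begin{aligned}
 L_1&:=D\,(t\Gamma_h+\omega t^{-1}\Gamma_{h'}),
 &L_2&:=t^{-1}(1-D)\Gamma_{h'},\\
 L_3&:=t(\Delta-D)\Gamma_h,
 &L_4&:=t(\delta_\tau-\overline\Delta_h)^{1/2}\,\Gamma_h.
 \end{aligned}
\]
Let $\Lambda$ have orthonormal vectors $\ket0$ and $\ket{\tau,h,h',k}$,
and let $\iota$ append $\ket0_\Lambda$.

\begin{definition}[The completed expression]
Set
\[
 L:=\sum_{\tau,h,h'}\sum_{k=1}^4
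 \Bigl(\tfrac12a_\tau\Pr[h]\Pr[h']\Bigr)^{1/2}
 L_k\otimes\ket{\tau,h,h',k},
 \qquad
 W:=\frac{\iota T+L}{\sqrt{1+\zeta}}.
\]
\end{definition}

\begin{proposition}[Exact normalization]
\label{prop:isometry}
For every local family, $W$ is an isometry,
$\norm{W-\iota T}=O(2^{-N})$, and $\norm{W-\iota U}=O(2^{-N})$ for some
unitary $U$.
\end{proposition}

\begin{proof}
Since $D$, $1-D$, and $\Delta-D$ are events,
\[
 \sum_{k=1}^4L_k^\dagger L_k
 =t^{-2}+t^2\delta_\tau
 +t^2\,\Gamma_h^\dagger(\Delta-\overline\Delta_h)\Gamma_h
 +2\Real\bigl(\omega\,\Gamma_h^\dagger D\Gamma_{h'}\bigr).
\]
By~\eqref{eq:term}, the mean over $h,h'$ is
$2\delta_\tau^{1/2}+2\Real(\omega J_w^\dagger DJ_{w'})$. Summing with
weights $a_\tau/2$ and using Proposition~\ref{prop:gram} gives
\[
 L^\dagger L=\zeta+1-T^\dagger T.
\]
The ranges of $\iota T$ and $L$ are orthogonal, so $W^\dagger W=1$.

The same identity gives $\norm L^2\leq2\zeta$, whence
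$\norm{W-\iota T}\leq\sqrt{1+\zeta}-1+\sqrt{2\zeta}$. The operator $T$ is
square, and its singular values are within $\zeta$ of $1$, so it is
within $\zeta$ of a unitary. Finally, $\sqrt\zeta=O(2^{-N})$.
\end{proof}

\subsection{Implementation}

A bound on the norm does not give a bound on the cost. To exploit the
rarity of an event, we prepare a superposition conditioned on it.

\begin{lemma}[Rare strings]
\label{lem:rare}
Let control registers specify sets $C\subseteq\Omega\subseteq[n]$ and
$\mathcal E\subseteq\{0,1\}^\Omega$. Suppose that membership in
$\mathcal E$ is a fixed polynomial-time predicate of the Hamming weights
on $C$ and $\Omega\setminus C$ and of $O(1)$ parameters in
$\{0,\ldots,n\}$. If $|\mathcal E|\leq\delta2^{|\Omega|}$, then the vector
$2^{-|\Omega|/2}\sum_{z\in\mathcal E}\ket z$ has cost $\delta^{1/2}$.
\end{lemma}

\begin{proof}
Prepare the uniform superposition on $\mathcal E$ one bit at a time, by
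rotations through the conditional probabilities~\cite{GR}. The number of
completions of a prefix is a sum of products of binomial coefficients,
determined by $O(1)$ counters in $\{0,\ldots,n\}$. Only polynomially many
angles occur. They can be tabulated, and the counters computed and
uncomputed at each step. A last rotation gives a flag the amplitude
$(|\mathcal E|2^{-|\Omega|}/\delta)^{1/2}$ on $\ket0$. If $\mathcal E$ is
empty, perform only this rotation.
\end{proof}

\begin{proposition}[Small cost]
\label{prop:cost}
The operator $W^o-\iota$, controlled on $o$, has cost $O(2^{-N})$, by a
circuit of size polynomial in $N$.
\end{proposition}

\begin{proof}
All functions are now evaluated at the constant family $o$. The events
defined above and the operators $\Gamma_h$ have cost $1$. So do the $J_w$,
by Lemma~\ref{lem:resample}. In sums over sorted words of length $d$, we
use an arbitrary list of $d$ letters as the index, give it weight
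$\theta^d/d!$, and sort it in workspace. The lists that sort to $w$ have
total weight $|c_w|$. We index the terms $\tau$ in the same way. This
only splits each term into equal copies, and does not affect
Propositions~\ref{prop:gram} and~\ref{prop:isometry}.

\smallskip
\noindent\emph{Step 1: if $j\notin S$, then $K_jJ_S$ has cost
$\delta^{1/2}$.}
On the range of $J_S$, the $m$ bits of $u$ in $\sigma(I_j)$ are in the
uniform state $\ket{+_m}$. We may therefore replace $K_j$ by
$K_j\proj{+_m}$, acting on these bits and controlled on $\sigma$ and $o$.
Uniform bits pass with probability at most $2e^{-m/8}\leq\delta$, because
the threshold is at most $1/4$. Apply Lemma~\ref{lem:rare} to
$K_j\ket{+_m}$, after translating by $o$.

\smallskip
\noindent\emph{Step 2: $T-1$ has cost $O(2^{-N})$.}
If $w$ has two distinct letters, some $j\in\bigcup w$ is omitted by a
letter. By~\eqref{eq:commute}, a copy of $K_j$ in $K_{\bigcup w}J_w$ can be
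moved up to the first such letter. By Step~1, these words have total cost
at most $e^\pi\delta^{1/2}$.

The other nonempty words contribute $c\sum_SK_SJ_S$, where
$c=\sum_{d=1}^r(\ii\theta)^d/d!=O(2^{-N})$. Let $P_S$ be the event that the
set of passing blocks is exactly $S$. By~\eqref{eq:commute},
\[
 K_SJ_S=K_SJ_SK_S=P_SJ_SP_S+(K_S-P_S)J_SK_S+P_SJ_S(K_S-P_S).
\]
The sum $\sum_SP_SJ_SP_S$ has cost $1$: compute the passing set into a
flag register, apply $J_S$ controlled on it, and add the new passing set
to that register bitwise. Next, $K_S-P_S$ is a sum of at most $N$ events,
each divisible by some $K_j$ with $j\notin S$. By Step~1 and its adjoint,
the last two summands have cost $2N\delta^{1/2}$ together. Thus
$\sum_SK_SJ_S$ has cost $1+2N2^N\delta^{1/2}=O(1)$.

\smallskip
\noindent\emph{Step 3: for each term, the column
$\sum_h\Pr[h]^{1/2}\ket h\otimes\Delta\Gamma_h$ has cost
$\delta_\tau^{1/2}$.}
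This is immediate if $\Delta$ is $0$ or $1$, so let $\Delta=\Delta_j$.
First prepare the permutations in $h$. Given these and the input key
$(\sigma,u)$, the final mismatch string is
$z=o\oplus u\oplus(y\circ\sigma^{-1})$. As $y$ varies, $z$ is uniform on
$\Omega:=[n]\setminus\sigma(I_{\bigcap w})$ and fixed elsewhere. Since
$j\notin\bigcap w$, the final block
$C:=\sigma\varphi_d\cdots\varphi_1(I_j)$ lies in $\Omega$.

The distribution of $z$ is invariant under permutations of $\Omega$, so
$C$ deviates with probability at most $\delta$ by
Lemma~\ref{lem:sampling}. Whether it deviates depends only on the weights
of $z$ on $C$, on $\Omega\setminus C$, and outside $\Omega$. Use
Lemma~\ref{lem:rare} to prepare the deviating strings, convert $z$ to $y$,
and apply $\Gamma_h$.

\smallskip
\noindent\emph{Step 4: $L$ has cost $O(\sqrt\zeta)$.}
Fix $\tau$, and consider the columns of $L_1,\ldots,L_4$ over $h,h'$, with
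amplitudes $(\Pr[h]\Pr[h'])^{1/2}$. Both $D$ and $\Delta-D$ are divisible
by $\Delta$, and $t\delta_\tau^{1/2}=t^{-1}=\delta_\tau^{1/4}$. By Step~3,
the first three columns have costs $2\delta_\tau^{1/4}$,
$\delta_\tau^{1/4}$, and $\delta_\tau^{1/4}$. The function
$\overline\Delta_h$ is either constant or a hypergeometric probability
determined by three counters. Tabulated rotations therefore give
$(\delta_\tau-\overline\Delta_h)^{1/2}$ cost $\delta_\tau^{1/2}$, and the
fourth column cost $\delta_\tau^{1/4}$. The column rule gives $L$ the cost
$(7\zeta/2)^{1/2}$.

The proposition now follows from
\[
 W-\iota=(1+\zeta)^{-1/2}\bigl(\iota(T-1)+L\bigr)
 +\bigl((1+\zeta)^{-1/2}-1\bigr)\iota.\qedhere
\]
\end{proof}

\section{Nearly Pure Generators}
\label{sec:main}

\subsection{Reflections of exponential cost}

We now control $W$ on a projection. The small cost of $W-\iota$ pays for
the large cost of that projection.

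\begin{theorem}[Reflection theorem]
\label{thm:reflection}
Let $q\geq0$ and $\lambda\geq1$ be integers, and let a circuit of size $s$
encode an operator $b$ on $Q_0$ with cost $2^q$. In time polynomial in
$s,q,\lambda$ one can construct a generator $V$ with $Q=Q_0\otimes Q_1$,
and circuits preparing unit vectors $\xi,\xi'\in Q_1$, with the following
properties. If $\norm{b-b_0}\leq\beta$ for an orthogonal projection $b_0$,
and $\varepsilon:=2^{-\lambda}+2\beta$, then:
\begin{enumerate}
\item $V$ is $\varepsilon$-pure;
\item $\bigl\lVert V[1](\psi\otimes\xi)
 -(1-2b_0)\psi\otimes\xi'\otimes\ket0_E\bigr\rVert
 \leq\varepsilon\norm\psi$ for all $\psi\in Q_0$;
\item if $b=b_0$, then $V$ is valid.
\end{enumerate}
\end{theorem}

\begin{proof}
Define the normal expressions
\[
 F:=\iota+b\otimes(W-\iota),
 \qquad
 F_0:=(1-b_0)\otimes\iota+b_0\otimes W.
\]
By Proposition~\ref{prop:cost}, $F^o-\iota$ has cost $\eta=O(2^{q-N})$, so
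$F^o$ has cost $\alpha:=1+\eta$. Take $N=q+2\lambda+N_0$, with $N_0$ a
sufficiently large absolute constant. Let $V$ be the generator of
Lemma~\ref{lem:wiring}, so that $Q_1=\CC[\Keys]\otimes P$.

By Proposition~\ref{prop:isometry}, $F_0$ is an isometry at every local
family, including the constant ones. If $b=b_0$, then $F=F_0$, and
Lemma~\ref{lem:wiring} gives
\[
 V[G]^\dagger V[G]=\alpha^{-2}+(1-\alpha^{-2})=1.
\]
This proves the third claim.

In general, $\norm{F^o-\iota}\leq\eta\leq1$, so
\[
 \norm{Z_G}^2\leq1-\Bigl(\frac{1-\eta}{1+\eta}\Bigr)^2\leq4\eta.
\]
Also $\norm{F^M-F_0^M}\leq2\beta$ for every $M$. Hence
\begin{equation}
 \label{eq:close}
 \bigl\lVert V[G]-\widehat G\,F_0^{M(G)}\otimes\ket0_{\mathrm{flags}}\bigr\rVert
 \leq2\beta+\eta+2\sqrt\eta.
\end{equation}
By Proposition~\ref{prop:isometry}, $F_0^{M(G)}$ is within $O(2^{-N})$ of
$\iota\bigl((1-b_0)\otimes1+b_0\otimes U\bigr)$ for a unitary $U$. The
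operator in parentheses is unitary, and so is $\widehat G$. With our
choice of $N$, this proves the first claim.

Finally, take $G=1$, $\xi:=\ket+\otimes\ket{0^n}_P$, and
$\xi':=\widehat G\xi$. On $\ket{0^n}_P$, the measurement $M(1)^u$ returns
$o=u$ with certainty, so every block passes. Every $J_w$ fixes $\ket+$.
By~\eqref{eq:coefficients},
\[
 T^{M(1)}\xi=\sum_{d=0}^r\frac{(\ii\pi)^d}{d!}\,\xi,
\]
which is within $\delta$ of $-\xi$. Thus
$\norm{W^{M(1)}\xi+\iota\xi}=O(2^{-N})$, and~\eqref{eq:close} gives the
second claim.
\end{proof}

\subsection{Compiling an arbitrary generator}

\begin{theorem}[Efficient near-purification]
\label{thm:main}
Given a generator $V_0$ and an integer $\lambda\geq1$, one can construct a
generator $V$ in time polynomial in $\lambda$ and the size of $V_0$, with
the following property. If $V_0$ is valid, then $V$ is valid and
$2^{-\lambda}$-pure. Moreover, after its additional inputs are set to
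$\ket0$ and its additional outputs are discarded, its generated channel is
within $2^{1-\lambda}$ of that of $V_0$ in diamond norm.
\end{theorem}

\begin{proof}
Let $V_0$ have $n_0$ laboratories, external register $Q'$, and environment
$E'$. Prepare a maximally entangled state on two copies of its feedback
register, apply $V_0$, and test for the same state. This implements
$2^{-n_0}V_0[1]$, so $V_0[1]$ has cost $2^{n_0}$. Put
$Q_0:=\CC^2\otimes Q'\otimes E'$, and define $B:Q'\to Q_0$ by
\[
 B\phi:=\tfrac1{\sqrt2}\bigl(\ket0\otimes\phi\otimes\ket0_{E'}
 -\ket1\otimes V_0[1]\phi\bigr),
 \qquad b:=BB^\dagger.
\]
Then $b$ has cost $2^{2n_0+2}$. If $V_0$ is valid, $B$ is an isometry, $b$
is an orthogonal projection, and
\[
 (1-2b)\bigl(\ket0\otimes\phi\otimes\ket0_{E'}\bigr)
 =\ket1\otimes V_0[1]\phi.
\]

Apply Theorem~\ref{thm:reflection} with $\beta=0$. Precede the resulting
generator by the circuit preparing $\xi$, whose qubits we include in $Q$.
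A unitary on $Q$ affects neither validity nor purity. Once the additional
inputs are fixed, $V[1]$ is within $2^{-\lambda}$ of the isometry
$\phi\mapsto\ket1\otimes V_0[1]\phi\otimes\xi'\otimes\ket0_E$, which is a
dilation of the original generated channel. The diamond distance between
two channels is at most twice the distance between isometries dilating
them.
\end{proof}

\section{Complexity Classes}
\label{sec:classes}

A polynomial-time uniform family of generators, one for each input length,
\emph{decides} a language if a designated output qubit of $V[1]\ket{x,0}$
gives the correct answer with probability at least $2/3$. The class
$\LCTC$ consists of the languages decided by valid families~\cite{AGB}.

In the \emph{extended model} of~\cite{Shmueli}, a polynomial-time
algorithm submits descriptions of generators. It is given the generated
channel of each valid one and an arbitrary channel for each invalid one,
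and it must be correct for all such choices. In the \emph{nearly pure}
version of either model, we fix a polynomial $\lambda$ and replace
``valid'' by ``valid and $2^{-\lambda(|x|)}$-pure''.

\begin{corollary}[Near-purity does not reduce the power]
\label{cor:classes}
For every polynomial $\lambda$, each of the two models decides the same
languages as its nearly pure version.
\end{corollary}

\begin{proof}
Algorithms for the nearly pure version are also algorithms for the
original one. Conversely, tensor products of valid generators are valid,
so a majority vote reduces the error of a valid family to $1/10$. Apply
Theorem~\ref{thm:main} with parameter $\lambda+5$.

In the extended model, reduce the error in the same way and compile every
submitted generator. Increase $\lambda$ so that the errors over all calls
sum to at most $1/10$. A call to a valid generator is simulated within
the stated diamond distance. A call to an invalid one is answered by some
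channel, which the original algorithm tolerates.
\end{proof}

The reflection theorem also applies directly to counting problems. A
\emph{gap function} has the form $g(x)=\sum_{v\in\{0,1\}^{p(|x|)}}f(x,v)$,
with $p$ a polynomial and $f$ a polynomial-time function into
$\{-1,0,1\}$. Gap functions are closed under exponential sums and
polynomial-length products, and $\cl{SPP}$ is the class of languages whose
characteristic functions are gap functions~\cite{FFK}. Averaging over $v$
shows that
\begin{equation}
 \label{eq:gap}
 b_g:=\sum_x g(x)\proj x\otimes\proj-
\end{equation}
has cost $2^{p(|x|)}$, where $x$ ranges over the strings of one length and
$\ket-=(\ket0-\ket1)/\sqrt2$. If $g$ takes values in $\{0,1\}$, then $b_g$
is a projection and $(1-2b_g)\ket{x,0}=\ket{x,g(x)}$.

\begin{corollary}[Exactly valid algorithms]
\label{cor:PH}
For every polynomial $\lambda$, the nearly pure version of $\LCTC$
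contains $\cl{SPP}$, and hence graph isomorphism. The nearly pure extended
model decides every language in the polynomial hierarchy.
\end{corollary}

\begin{proof}
For $\cl{SPP}$, apply Theorem~\ref{thm:reflection} to~\eqref{eq:gap}, with
parameter $\lambda+5$. Graph isomorphism is in $\cl{SPP}$ by~\cite{AK}.

For each language in the polynomial hierarchy there is a gap function
$g(x,s)$ that equals its characteristic function at $x$ for at least
$99\%$ of the strings $s$ of a suitable polynomial
length~\cite{TO,Tarui}. Choose $s$ at random and apply
Theorem~\ref{thm:reflection} to $g(x,s)\proj-$. For every good $s$, the
generator is valid and nearly pure, and one call returns the answer with
probability at least $9/10$.
\end{proof}

We finally allow validity the same tolerance as purity. For a generator
that is not exactly valid, output probabilities are computed after
normalizing $V[1]\ket{x,0}$. We use Fenner's description of
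$\cl{AWPP}$~\cite{Fenner}. A language belongs to it if and only if there
are a gap function $g$ and a polynomial $p$ such that $g(x)/2^{p(|x|)}$
lies in $[2/3,1]$ for members and in $[0,1/3]$ for nonmembers. For every
polynomial $k$, the intervals can be narrowed to $[1-2^{-k(|x|)},1]$ and
$[0,2^{-k(|x|)}]$.

\begin{theorem}[The power of approximately valid processes]
\label{thm:AWPP}
The following conditions on a language are equivalent.
\begin{enumerate}
\item It belongs to $\cl{AWPP}$.
\item For every polynomial $\lambda$, it is decided by a family of
$2^{-\lambda(|x|)}$-pure generators, not necessarily exactly valid.
\item It is decided by a family of generators with
$\norm{V[1]^\dagger V[1]-1}\leq1/100$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $1\Rightarrow2$, take $g,p$ for the narrowed intervals with
$k=\lambda+7$. Then $2^{-p}b_g$ is within $2^{-k}$ of the
projection~\eqref{eq:gap} for the characteristic function of the
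language. Apply Theorem~\ref{thm:reflection} with parameter $\lambda+6$.

For $2\Rightarrow3$, an $\varepsilon$-pure generator satisfies
$\norm{V[1]^\dagger V[1]-1}\leq2\varepsilon+\varepsilon^2$.

For $3\Rightarrow1$, the squared norm of the accepting part of
$V[1]\ket{x,0}$ lies in $[0.66,1.01]$ for members and in $[0,0.34]$ for
nonmembers. Round the real and imaginary parts of all gate entries to
dyadic rationals. Closing $n$ loops multiplies an error in norm by at most
$2^n$, so polynomially many bits change this squared norm by at most
$0.01$. As in~\cite{FR}, the rounded squared norm is an exponential sum of
polynomial-length products of dyadic numbers. It is thus a gap function
divided by a power of two. By the Weierstrass approximation theorem, some
fixed polynomial with dyadic coefficients maps $[0,0.35]$ into $[0,1/3]$
and $[0.65,1.02]$ into $[2/3,1]$. Applying it gives Fenner's condition.
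\end{proof}

The error in purity comes from the sampling events, the truncation of the
exponential, and the failure branch of the block encoding. Each can be
made exponentially small, but the construction does not make them vanish.
Whether exactly pure generators have the full power of $\LCTC$ therefore
remains open. By Corollary~\ref{cor:classes}, any proof that they do not
must use a property of pure processes that fails under exponentially small
impurity.

\end{document}
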